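\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\cR}{\mathcal R}
\newcommand{\cG}{\mathcal G}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\pa}{\partial}
\newcommand{\oin}{\omega_{\mathrm{in}}}
\newcommand{\uloc}{\mathrm{ul}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{The sharp growth law for shear flows with neutral embedded eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to constants, the growth of the linearized Euler evolution around a strictly monotone shear flow, with no assumption on the spectrum. The $L^2$ operator norm at time $t$ is comparable to $1+\|K\|_{L^2(0,t)}$, where $1+\widehat K$ is the reciprocal of the Wronskian of the Rayleigh equation. There are corresponding laws in every $L^p$. A single embedded eigenvalue of order $m$ gives the exact rate $t^{m-1+1/p}$, with an explicit constant, and the rate $t^{m-1}\log t$ for bounded data. Every integer $m\ge1$ occurs. We also show that for any non-constant profile with bounded second derivative, monotone or not, the presence of an eigenvalue makes the evolution unbounded. These results sharpen and extend the instability theorem of Li, Ren, Wang and Zhang.
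\end{abstract}
\maketitle

\section{Introduction}
A shear flow $(b(y),0)$ is a stationary solution of the incompressible Euler equation on $\mathbb T\times\R$. To first order, a perturbation of its vorticity obeys
\[
\pa_t\omega+b\,\pa_x\omega-b''\pa_x\Delta^{-1}\omega=0 .
\]
The Fourier mode $k\ne0$ therefore solves $\pa_t\omega+ik\cR_{b,k}\omega=0$, where $\cR_{b,k}=b-b''(\pa_y^2-k^2)^{-1}$ is the Rayleigh operator. Complex conjugation and the scaling $b\mapsto kb(\cdot/k)$ reduce the problem to $k=1$:
\begin{equation}\label{eq-lin}
\pa_t\omega+i\cR\omega=0,\quad \omega(0)=\oin,\qquad \cR=b+b''\cG,\quad \cG=(1-\pa_y^2)^{-1}.
\end{equation}
Write $\omega(t)=S(t)\oin$. If $b''$ is bounded, Duhamel's formula defines $S(t)$ on $L^p(\R)$ for $1\le p\le\infty$, and
\begin{equation}\label{eq-crude}
\|S(t)\|_{p\to p}\le e^{|t|\|b''\|_{L^\infty}},\qquad t\in\R .
\end{equation}
The normal modes with wave speed $c$ are governed by the Rayleigh equation
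\begin{equation}\label{eq-Ray}
f''-f-\frac{b''}{b-c}f=0 .
\end{equation}
A non-real eigenvalue of $\cR$ causes exponential growth. A real one is called embedded, and its eigenfunction does not grow at all. The purpose of this paper is to find out how large $S(t)$ nevertheless becomes.

\subsection{Backgrounds}
For monotone flows without eigenvalues, the vorticity stays bounded in $L^2$ and the velocity is damped; see Wei--Zhang--Zhao \cite{WZZ}, and \cite{Jia,LZ} for the whole line. Stepin \cite{Ste} gave an eigenfunction expansion in a channel that allows embedded eigenvalues. Ren and Zhang \cite{RZ} described the long-time behavior of regular solutions for $b=\tanh y$, which has such an eigenvalue.

The closest earlier work is that of Li, Ren, Wang and Zhang \cite{LRWZ}. To state it, let
\[
\cM(t)=\sup\Big\{\min\big(\|\omega(t)\|_{L^2},\|\omega(t)\|_{L^\infty}\big):\ \|\oin\|_{L^2}+\|\oin\|_{L^\infty}=1\Big\}.
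\]
They assume that $b'$ lies between two positive constants, that $b''\in H^4$, and that $\cR$ has one embedded eigenvalue and no other eigenvalue. Their main theorem says that $\sup_{t\ge0}\cM(t)=\infty$, without a rate. For a multiple eigenvalue they also construct a solution that grows like $t$.

Power growth caused by singular points of the continuous spectrum is known in other models. Romanov \cite{Rom} studied it for the linear Boltzmann equation. Yang, Wu and Zhai \cite{YWZ} found growth of order $\sqrt t$ in the critical mode of the Kolmogorov flow, by means of Jacobi matrices.

\subsection{Main results}
Except in Theorem \ref{thm-general}, we work under the following conditions. They say nothing about the spectrum.

\begin{assumption}\label{assum}
The profile $b$ has two properties.
\begin{itemize}
\item (Monotone) $c_0\le b'\le c_0^{-1}$ on $\R$ for some $c_0>0$.
\item (Regularity) $b''\in H^2(\R)$.
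\end{itemize}
\end{assumption}

For $\im c>0$, let $f_\pm(y,c)$ be the solutions of \eqref{eq-Ray} with $e^{\pm y}f_\pm\to1$ as $y\to\pm\infty$. Their normalized Wronskian is
\[
D(c)=\tfrac12\big(f_+f_-'-f_+'f_-\big).
\]
It extends continuously to $\im c\ge0$, and its zeros there are the eigenvalues of $\cR$ on $L^2$ (Lemma \ref{lem-D}). Define $K\in L^2_{\rm loc}[0,\infty)$ by
\begin{equation}\label{eq-K}
\frac1{D(c)}=1+\int_0^\infty e^{isc}K(s)\,ds\qquad\text{for large }\im c .
\end{equation}
With $1/p+1/p'=1$ and $\|F\|_{q,\uloc}=\sup_{x\in\R}\|F\|_{L^q(x,x+1)}$, set
\[
E_t(c)=1+\int_0^te^{isc}K(s)\,ds\quad(c\in\R),\qquad N_p(t)=\sup_{0\le s\le t}\|E_s\|_{p',\uloc}.
\]

\begin{theorem}\label{thm-law}
Let $b$ satisfy Assumption \ref{assum}. For all $t\ge0$, with constants that depend only on $b$ and $p$,
\begin{align}
\|S(t)\|_{2\to2}&\approx1+\|K\|_{L^2(0,t)},\label{law-2}\\
\|S(t)\|_{p\to p}&\approx\|E_t\|_{p',\uloc}\approx N_p(t),\qquad 1<p<\infty,\label{law-p}\\
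\sup_{0\le s\le t}\cM(s)&\approx N_\infty(t).\label{law-M}
\end{align}
If $b''\not\equiv0$ and $p\in\{1,\infty\}$, then
\begin{equation}\label{law-end}
\sup_{0\le s\le t}\|S(s)\|_{p\to p}\approx\log(2+t)+N_p(t).
\end{equation}
\end{theorem}

The theorem allows any configuration of eigenvalues, including infinitely many of them and zeros of $D$ of infinite order. To extract rates from it, we put
\[
R_{m,p}(t)=t^{m-1+\frac1p}\quad(1\le p<\infty),\qquad R_{m,\infty}(t)=t^{m-1}\log t .
\]

\begin{corol}\label{cor-gap}
Let $b$ satisfy Assumption \ref{assum}. If $\cR$ has no eigenvalue, then every $N_p$ is bounded. If $\cR$ has an embedded eigenvalue $c_*$, then for all $t\ge2$ and $1<p<\infty$,
\[
\|S(t)\|_{p\to p}\gtrsim t^{1/p},\qquad \sup_{0\le s\le t}\cM(s)\gtrsim\log t .
\]
If moreover $b''\in H^{m+1}$ and $D^{(j)}(c_*)=0$ for $0\le j<m$, where $m$ is a positive integer, then these lower bounds improve to $R_{m,p}(t)$ and $R_{m,\infty}(t)$.
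\end{corol}

Thus the $L^2$ operator norm either stays bounded or is at least of order $\sqrt t$ at every large time.

Next we impose the spectral assumption of \cite{LRWZ}. After translations of $y$ and $b$, the eigenvalue is $0$ and $b(0)=0$. We say that it has \emph{order} $m\ge1$ if, for some $\kappa\ne0$,
\begin{equation}\label{eq-order}
D(c)=(\kappa+o(1))(-ic)^m\qquad\text{as }c\to0,\ \im c\ge0 .
\end{equation}
Here $m$ may be real. Integer orders are the algebraic multiplicities of \cite{LRWZ}; see Remark \ref{rem-W}. Let $\omega_*$ be the eigenfunction for which $\phi_*=\cG\omega_*$ satisfies $\phi_*(0)=1$. Put $\gamma=f_+(0,0)f_-(0,0)/(2\kappa)$, which is nonzero, and
\begin{gather*}
F_m(x)=\frac1{\Gamma(m)}\int_0^1\sigma^{m-1}e^{i\sigma x}d\sigma,\\
\ell_t(\oin)=\frac{\gamma}{\Gamma(m)}\int_0^t(t-s)^{m-1}\int_\R e^{-isb}\phi_*\oin\,dy\,ds .
\end{gather*}

\begin{theorem}\label{thm-exact}
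Let $b$ satisfy Assumption \ref{assum} and $b(0)=0$. Suppose that $0$ is the only eigenvalue of $\cR$ and that it has order $m$.
\begin{enumerate}
\item For $1\le p<\infty$, the operator $\oin\mapsto S(t)\oin-\ell_t(\oin)\omega_*$ has norm $o(t^{m-1+1/p})$ on $L^p$, and
\[
\lim_{t\to\infty}\frac{\|S(t)\|_{p\to p}}{t^{m-1+1/p}}=|\gamma|\,b'(0)^{-1/p'}\|F_m\|_{L^{p'}}\|\omega_*\|_{L^p}.
\]
\item For $t\ge2$ we have $\cM(t)\approx\|S(t)\|_{\infty\to\infty}\approx t^{m-1}\log t$. A single solution attains this rate: if $\oin=\chi\mathbf 1_{\{y>0\}}$ with $\chi\in C_c^\infty$ and $\chi(0)=1$, then
\[
\frac{\omega(t)}{t^{m-1}\log t}\longrightarrow\frac{\gamma}{i\,\Gamma(m)b'(0)}\,\omega_*\qquad\text{in }L^2 .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
For a simple eigenvalue, the time needed to reach amplification $M$ in the theorem of \cite{LRWZ} is therefore exponential in $M$. For data normalized in $L^2$ alone, it is of order $M^2$. For a double eigenvalue the true rates are $t\log t$ and $t^{3/2}$. In the appendix we show that every integer $m\ge1$, and every real $m>7/2$, occurs for a flow satisfying all the assumptions of \cite{LRWZ}.

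By \eqref{law-end}, logarithmic growth from $L^\infty$ to $L^\infty$ occurs for every monotone flow with $b''\not\equiv0$, even a spectrally stable one. So that norm does not detect a simple eigenvalue, whereas $\cM$ and the $L^2$ norm do.
\end{remark}

The instability itself does not need monotonicity.

\begin{theorem}\label{thm-general}
Let $b$ be any non-constant real function with $b''\in L^\infty(\R)$.
\begin{enumerate}
\item Let $1<p<\infty$. If $\cR$ has an eigenvalue on $L^p$, then there is $\oin\in L^p$ with $\sup_{t\ge0}\|\omega(t)\|_{L^p}=\infty$.
\item Suppose that $b''\in H^3$ and that $c_*\in\R$ is an eigenvalue on $L^2$. Suppose also that $b'\neq0$ on $\{b=c_*\}$ and $\liminf_{|y|\to\infty}|b-c_*|>0$. Let $1\le p\le\infty$ and $t\ge2$. Then there are a bounded $\oin$, supported in an interval of length one, and a time $T\in[0,t]$ such that
\[
\|\oin\|_{L^p}=1,\qquad \|\omega(T)\|_{L^q}\gtrsim R_{1,p}(t)\quad\text{for all }1\le q\le\infty .
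\]
In particular, $\sup_{s\le t}\cM(s)\gtrsim\log t$.
\end{enumerate}
\end{theorem}

\begin{remark}
Part (2) applies, for instance, to $\tanh y$, and after scaling to the jet $\operatorname{sech}^2y$ with $k=2$ and $c_*=2/3$. For non-monotone flows we prove no matching upper bound. The endpoint laws \eqref{law-M} and \eqref{law-end} concern running maxima only. All our results are linear and inviscid.
\end{remark}

\subsection{Main ideas}
\subsubsection{Toy model}
Consider the equation $\pa_t\omega+iv\omega=-iA(v)\int\omega\,dv$. It is the linearized Vlasov equation, and it also describes vorticity defects \cite{BDY}. As in the theory of Landau damping \cite{Pen,MV}, the quantity $\int\omega\,dv$ solves a scalar Volterra equation, with symbol $D(c)=1+\int A(v)(v-c)^{-1}dv$. Solving it gives
\[
\int\omega(t,v)\,dv=\int e^{-itv}E_t(v)\,\oin(v)\,dv .
\]
At a simple zero $c=0$, the function $E_t$ resembles $(e^{itv}-1)/v$. Its local $L^{p'}$ norm is of size $t^{1/p}$, or $\log t$ if $p=\infty$.

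\subsubsection{Monotone flows}
The nonlocal part of $\cR$ is not of rank one. We show that its stream function is nevertheless given by the toy formula, convolved in time with a finite measure. The main step is a kernel representation of $f_\pm$, in the spirit of one-dimensional scattering theory \cite{DT}. It also puts $D$ in Penrose form. A related dispersion function for analytic channel flows appears in Balmforth--Morrison \cite{BM}.

To pass from the stream function to the vorticity without losing a power of $t$, we use the inequality $|b''(y)|\lesssim|D(b(y))|$. It reflects the explicit imaginary part of the Wronskian \cite{WZZ}, and it remains valid at eigenvalues. For the lower bound, we recover $K$ from the stream function at a distant point, and then recover $E_t$.

\subsubsection{General flows}
The formal adjoint eigenfunction is $\phi_*/(b-c_*)$. For $\tanh y$ it gives the conserved principal value found in \cite{RZ}. It is too singular to lie in $L^{p'}$, and this is incompatible with the mean ergodic theorem. A time-dependent regularization of it gives the rates.

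\subsection{Notations}
We write $f\lesssim g$ if $f\le Cg$ with $C$ independent of $t$ and of the data, and $f\approx g$ if also $g\lesssim f$. The kernel of $\cG$ is $G(y,z)=\frac12e^{-|y-z|}$. We call $\psi=\cG\omega$ the stream function; its sign is opposite to that in \cite{LRWZ}. The symbol $*$ denotes convolution in time on $[0,\infty)$, and $\widehat F(c)=\int_0^\infty e^{isc}F(s)\,ds$. The space $C^n_b$ consists of functions with $n$ bounded continuous derivatives. Finally, $y\vee z=\max(y,z)$ and $y\wedge z=\min(y,z)$.

\subsection{Organization}
Section \ref{sec-hom} treats the homogeneous Rayleigh equation. Section \ref{sec-rep} contains the representation formulas, and Section \ref{sec-est} the upper and lower bounds. Assumption \ref{assum} is in force in these three sections. The theorems are proved in Section \ref{sec-proof}, and the examples are built in the appendix.

\section{Homogeneous Rayleigh equation}\label{sec-hom}
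Let $h(x)=\frac12(1-e^{-2x})$, so that $h(x)\approx x/(1+x)$ for $x\ge0$. For $\im c>0$ we have $b''/(b-c)\in L^1\cap L^\infty$. Hence $u_\pm=e^{\pm y}f_\pm$ is the unique bounded solution of
\begin{equation}\label{eq-u}
u_\pm(y,c)=1+\int_{\pm(z-y)>0}h(|z-y|)\frac{b''(z)}{b(z)-c}u_\pm(z,c)\,dz ,
\end{equation}
and
\begin{equation}\label{eq-du}
\pa_yu_\pm(y,c)=\mp\int_{\pm(z-y)>0}e^{-2|z-y|}\frac{b''(z)}{b(z)-c}u_\pm(z,c)\,dz .
\end{equation}

\subsection{A kernel representation of the decaying solutions}
\begin{lemma}\label{lem-kernel}
Let $b''\in H^n$ with $n\ge2$. There are real functions $\beta_\pm\in C^n_b(\R)$ and $r_\pm\in C^2_b(\{\pm(z-y)\ge0\})$, with $|r_\pm(y,z)|\lesssim h(|z-y|)$, such that
\begin{equation}\label{eq-kernel}
u_\pm(y,c)=1+\int_{\pm(z-y)>0}\frac{r_\pm(y,z)\,b''(z)\beta_\pm(z)}{b(z)-c}\,dz .
\end{equation}
Moreover,
\[
\beta_\pm(y)=u_\pm(y,b(y)+i0),\qquad\inf\beta_\pm>0,\qquad r_+(-\infty,z)=\tfrac12\beta_-(z).
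\]
\end{lemma}

\begin{proof}
We treat the sign $+$ and omit the subscript. The other sign follows by reflection. Call a map from $\R$ to a Banach space \emph{regular} if its derivatives of order at most $n$ are bounded and uniformly continuous.

\emph{Step 1: the kernel.} Put $U(x,z)=b''(z-x)/(b(z)-b(z-x))$ for $x>0$. Define $r(y,z)=\tilde r(z-y,z)$, where
\begin{equation}\label{eq-r}
\tilde r(x,z)=h(x)-\int_0^xh(x-\xi)U(\xi,z)\tilde r(\xi,z)\,d\xi .
\end{equation}
We have
\[
h(x)U(x,z)=\frac{h(x)}x\cdot b''(z-x)\cdot\Big(\int_0^1b'(z-\theta x)\,d\theta\Big)^{-1}.
\]
The first factor is in $L^2_x$. The other two are regular in $z$, with values in $L^2_x$ and $L^\infty_x$ respectively. So $z\mapsto hU(\cdot,z)\in L^1$ is regular.

Since $h(x-\xi)\le h(x)$, equation \eqref{eq-r} is a Volterra equation for $\tilde r/h\in L^\infty$. Its solution operator has norm at most $\exp\|hU(\cdot,z)\|_{L^1}$. Hence $z\mapsto\tilde r(\cdot,z)/h\in L^\infty$ is regular. Also
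\[
\pa_x\tilde r=e^{-2x}-\int_0^xe^{-2(x-\xi)}U\tilde r\,d\xi,\qquad\pa_x^2\tilde r=-2\pa_x\tilde r-U\tilde r .
\]
It follows that $r\in C_b^2$, that $r(-\infty,z)$ exists, and that $\pa_yr\to0$ as $y\to-\infty$.

\emph{Step 2: the diagonal values.} Define $\beta$ by
\begin{equation}\label{eq-beta}
\beta(y)=1+\int_y^\infty\frac{r(y,z)b''(z)}{b(z)-b(y)}\beta(z)\,dz=:1+\mathcal V\beta(y).
\end{equation}
The kernel is $O(|b''(z)|/(1+z-y))$. Split $\R$ into finitely many intervals on which $\|b''\|_{L^2}$ is small. Then $\mathcal V$ is block triangular with small diagonal blocks, so $1-\mathcal V$ is invertible on $L^\infty$.

Write the kernel as a function of $y$ and $x=z-y$. By Step 1 it is regular in $y$ with values in $L^1_x$. If $\tau_\sigma$ denotes translation by $\sigma$, then $\tau_\sigma\mathcal V\tau_{-\sigma}$ is therefore $C^n$ in $\sigma$ in operator norm. Thus $\tau_\sigma\beta=(1-\tau_\sigma\mathcal V\tau_{-\sigma})^{-1}1$ is $C^n$ in $\sigma$ with values in $L^\infty$, which gives $\beta\in C^n_b$. The bound on the kernel also shows that $\beta\to1$ as $|y|\to\infty$.

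\emph{Step 3: verification.} The right side of \eqref{eq-kernel} is bounded in $y$. Insert it in the integral in \eqref{eq-u}, and use
\[
\frac1{(b(x)-c)(b(z)-c)}=\frac1{b(z)-b(x)}\Big(\frac1{b(x)-c}-\frac1{b(z)-c}\Big).
\]
All the integrals converge absolutely. By \eqref{eq-beta}, the result is
\[
\int_y^\infty\frac{b''(z)\beta(z)}{b(z)-c}\Big(h(z-y)-\int_y^z\frac{h(x-y)b''(x)r(x,z)}{b(z)-b(x)}\,dx\Big)dz .
\]
The expression in parentheses is $r(y,z)$, by \eqref{eq-r}. Uniqueness now gives \eqref{eq-kernel}.

\emph{Step 4: positivity.} Let $c=b(y_0)$ be real. By dominated convergence, \eqref{eq-u} and \eqref{eq-kernel} hold at $c+i0$ for $y\ge y_0$. The limit $u$ is real and continuous on $[y_0,\infty)$, and $u(y_0,c)=\beta(y_0)$.

The function $g=f_+/(b-c)$ is positive for large $y$, and
\[
(b-c)^2g'(y)=-\int_y^\infty(b-c)^2g\,dz,\qquad y>y_0 .
\]
So $g$ is positive and decreasing on $(y_0,\infty)$, and $-g'\gtrsim(y-y_0)^{-2}$ near $y_0$. Hence $g\gtrsim(y-y_0)^{-1}$ there, that is, $\beta(y_0)>0$. With Step 2 this gives $\inf\beta>0$.

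Finally, $w(y)=e^{z-y}r_+(y,z)$ solves \eqref{eq-Ray} on $y<z$ with $c=b(z)$, and $w(z)=0$, $w'(z)=-1$. The Wronskian $f_-w'-f_-'w$ is constant. As $y\uparrow z$ it tends to $-e^z\beta_-(z)$, because $f_-'$ grows at most logarithmically by \eqref{eq-du}. As $y\to-\infty$ it tends to $-2e^zr_+(-\infty,z)$. This proves the last identity.
\end{proof}

\begin{lemma}\label{lem-time}
We have $u_\pm(y,c)=1+\int_0^\infty e^{isc}n_\pm(s,y)\,ds$, where, uniformly over intervals $I$ of length one,
\[
\int_0^\infty(1+s)^{1/4}\|n_\pm(s,\cdot)\|_{C^{1/2}(I)}\,ds\lesssim\|b''\|_{H^2(I\pm\R_+)} .
\]
\end{lemma}

\begin{proof}
Since $(b-c)^{-1}=i\int_0^\infty e^{-is(b-c)}ds$, formula \eqref{eq-kernel} gives
\[
n_+(s,y)=i\int_y^\infty r_+(y,z)b''(z)\beta_+(z)e^{-isb(z)}dz
\]
in the sense of Plancherel. Let $I=[j,j+1]$ and $\alpha=\|b''\|_{H^2(j,\infty)}$. With a smooth cutoff in $z$, split $n_+$ into a part $n_1$ coming from $z\le j+3$ and a part $n_2$ coming from $z\ge j+2$.

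Recall that $r_+(y,y)=0$. Two integrations by parts give $|n_1|\lesssim\alpha(1+s)^{-2}$ on $I$, and one gives $|\pa_yn_1|\lesssim\alpha(1+s)^{-1}$. So $\|n_1(s)\|_{C^{1/2}(I)}\lesssim\alpha(1+s)^{-3/2}$, which suffices.

The amplitudes in $n_2$ and $\pa_yn_2$ are $O(\alpha)$ in $H^1_z(\R)$. Plancherel's theorem in the variable $b(z)$ gives
\[
\int_0^\infty(1+s)^2\|n_2(s)\|_{H^1(I)}^2\,ds\lesssim\alpha^2 .
\]
We conclude by Cauchy--Schwarz and the embedding $H^1(I)\subset C^{1/2}(I)$. The proof for $n_-$ is the same.
\end{proof}

\subsection{Properties of the Wronskian}
From now on, $\beta=\beta_+\beta_-$.

\begin{lemma}\label{lem-D}
Let $b''\in H^n$ with $n\ge2$. For $\im c>0$,
\begin{equation}\label{eq-D}
D(c)=1+\frac12\int_\R\frac{b''(y)\beta(y)}{b(y)-c}\,dy=1+\widehat Q(c),
\end{equation}
where $(1+s)^nQ\in L^2(0,\infty)$. On the real axis,
\begin{equation}\label{eq-key}
|b''(y)|\lesssim|D(b(y))| .
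\end{equation}
A number $c$ with $\im c\ge0$ is an eigenvalue of $\cR$ on $L^2$ if and only if $D(c)=0$. In that case $f_+(\cdot,c)$ and $f_-(\cdot,c)$ are multiples of the stream function of the eigenfunction.
\end{lemma}

\begin{proof}
We have $2D=2u_+u_-+u_+u_-'-u_+'u_-$. As $y\to-\infty$, we have $u_-\to1$, and $u_\pm'\to0$ by \eqref{eq-du}. So $D(c)=u_+(-\infty,c)$, and Lemma \ref{lem-kernel} gives the first equality in \eqref{eq-D}.

The function $A$ defined by $A\circ b=b''\beta/(2b')$ lies in $H^n$. The second equality holds with $Q(s)=i\int A(v)e^{-isv}dv$. Plemelj's formula gives $\im D(v)=\pi A(v)$ for real $v$, and \eqref{eq-key} follows because $\inf\beta>0$.

If $\cR\omega_*=c\omega_*$, then $\phi=\cG\omega_*\in H^2$ solves \eqref{eq-Ray}. Conversely, a solution in $H^2$ gives an eigenfunction. For $\im c>0$, such a solution exists exactly when $D(c)=0$.

Now let $c=b(y_0)$. On each side of $y_0$, a solution $\phi\in H^2$ is a multiple of the corresponding $f_\pm$. Since $\beta_\pm(y_0)>0$, a nontrivial solution has $\phi(y_0)\neq0$. Then $b''\phi/(b-c)\in L^2$ forces $b''(y_0)=0$. By \eqref{eq-key}, the condition $D(c)=0$ also forces $b''(y_0)=0$. When $b''(y_0)=0$, we have $b''/(b-c)\in L^1\cap L^\infty$. We can then pass to the limit $c+i0$ in \eqref{eq-u}--\eqref{eq-kernel} on the whole line, and argue as for non-real $c$.
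\end{proof}

In particular, $(1+s)^{4/3}Q\in L^1$. The function $K$ in \eqref{eq-K} is the solution of
\begin{equation}\label{eq-res}
K+Q+Q*K=0 .
\end{equation}
For large $\sigma$, a Neumann series gives $e^{-\sigma s}K\in L^1\cap L^2$.

\begin{remark}\label{rem-W}
The Wronskian $W$ of \cite{LRWZ} is built from the solutions
\[
\varphi^\pm=-f_\pm\big/\big(b'f_\pm+i(\im c)f_\pm'\big)(y_c),\qquad b(y_c)=\operatorname{Re}c .
\]
By \eqref{eq-du}, $(\im c)f_\pm'(y_c)\to0$ as $\im c\downarrow0$. Hence
\[
W(b(y)+i0)=-\frac{2D(b(y))}{b'(y)^2\beta(y)} .
\]
So the two Wronskians vanish to the same order. This remark is not used in the proofs.
\end{remark}

\section{Representation formulas}\label{sec-rep}
Define a measure in the time variable by
\[
\mu(\cdot\,;y,z)=\big(\delta_0+n_+(\cdot,y\vee z)\big)*\big(\delta_0+n_-(\cdot,y\wedge z)\big)=:\delta_0+n(s,y,z)\,ds .
\]
By Lemma \ref{lem-time}, uniformly over intervals $I,J$ of length one,
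\begin{equation}\label{eq-n}
\int_0^\infty(1+s)^{1/4}\|n(s,\cdot,\cdot)\|_{C^{1/2}(I\times J)}\,ds\lesssim1 .
\end{equation}
Put $\lambda_t(c;y,z)=\int_{[0,t]}e^{isc}\mu(ds;y,z)$. This function is bounded for real $c$. By \eqref{eq-n} and Lemma \ref{lem-kernel}, for $c\in\{b(y),b(z)\}$,
\begin{equation}\label{eq-lambda}
\begin{aligned}
|\lambda_t(c;y,z)-\lambda_t(b(y);y,y)|&\lesssim|y-z|^{1/4},\\
|\lambda_t(b(y);y,y)-\beta(y)|&\lesssim(1+t)^{-1/4}.
\end{aligned}
\end{equation}
Finally, let
\[
\rho(t,c)=e^{-itc}E_t(c),\qquad\text{that is,}\qquad\rho(\cdot,c)=(\delta_0+K)*e^{-i(\cdot)c}.
\]
Throughout this section, $\oin\in L^p$ for some $1\le p\le\infty$.

\subsection{The stream function}
\begin{proposition}\label{prop-psi}
We have
\begin{equation}\label{eq-psi}
\begin{aligned}
\psi(t,y)&=\int_\R G(y,z)\cK_t(y,z)\oin(z)\,dz,\\
\cK_t(y,z)&=\int_{[0,t]}\rho(t-s,b(z))\,\mu(ds;y,z).
\end{aligned}
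\end{equation}
The function $\psi^\flat=\psi+Q*\psi$ is given by the same formula with $e^{-itc}$ in place of $\rho(t,c)$.
\end{proposition}

\begin{proof}
Let $\im c$ be large, so that $D(c)\ne0$. By \eqref{eq-crude}, the transform $\widehat\psi(c,\cdot)$ exists and is a bounded solution of
\[
-\widehat\psi''+\widehat\psi+\frac{b''}{b-c}\widehat\psi=\frac{-i\oin}{b-c}.
\]
There is only one such solution. It is given by the Green's function
\[
\frac{f_+(y\vee z,c)f_-(y\wedge z,c)}{2D(c)}=\frac{G(y,z)\,\widehat\mu(c;y,z)}{D(c)} .
\]
Now $-i/(b(z)-c)$ is the transform of $e^{-itb(z)}$, and $1/D=1+\widehat K$. So the two sides of \eqref{eq-psi} have the same transform. Both are continuous in $t$, so they agree. The last assertion follows from \eqref{eq-res}.
\end{proof}

\subsection{The vorticity}
Let $\vartheta(y)=b''(y)/D(b(y))$, with $\vartheta=0$ where the denominator vanishes. By \eqref{eq-key}, $\vartheta$ is bounded and $b''=\vartheta\cdot(D\circ b)$ everywhere. Also $\vartheta\in L^2$, since $D\to1$ at infinity. Define
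\begin{align*}
\cB(t)\oin&=e^{-itb}\Big(\oin-i\vartheta\int_0^te^{isb}\psi^\flat(s)\,ds\Big),\\
\Xi(s,y)&=-i\vartheta(y)\int_s^\infty e^{i(\sigma-s)b(y)}Q(\sigma)\,d\sigma .
\end{align*}

\begin{proposition}\label{prop-omega}
We have
\begin{equation}\label{eq-omega}
\omega(t)=\cB(t)\oin+\int_0^t\Xi(s)\,\psi(t-s)\,ds,\qquad\int_0^\infty\|\Xi(s)\|_{L^2\cap L^\infty}\,ds<\infty .
\end{equation}
\end{proposition}

\begin{proof}
Duhamel's formula reads
\[
e^{itb}\omega(t)=\oin-i\vartheta\,D(b)\int_0^te^{isb}\psi(s)\,ds .
\]
For real $c$, Fubini's theorem gives
\[
D(c)\int_0^te^{isc}\psi(s)\,ds=\int_0^te^{isc}\psi^\flat(s)\,ds+\int_0^te^{isc}\psi(s)\int_{t-s}^\infty e^{i\sigma c}Q(\sigma)\,d\sigma\,ds .
\]
Taking $c=b(y)$ proves the identity. The bound on $\Xi$ follows from $sQ\in L^1$.
\end{proof}

\section{Upper and lower bounds}\label{sec-est}
We use the theorem of M. Riesz: for $1<q<\infty$, the indicator functions of intervals are Fourier multipliers on $L^q(\R)$, with uniformly bounded norms. Note also that $\|E_t\|_{q,\uloc}\ge1$ for every $q$, because $E_t(c)\to1$ as $|c|\to\infty$.

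\subsection{Upper bounds}
\begin{lemma}\label{lem-B}
For $1<p<\infty$ we have $\|\cB(t)\|_{p\to p}\lesssim1$. For $p\in\{1,\infty\}$ we have $\|\cB(t)\|_{p\to p}\lesssim\log(2+t)$, and if $b''\not\equiv0$, then also $1+\|\cB(t)\|_{p\to p}\gtrsim\log(2+t)$.
\end{lemma}

\begin{proof}
Put $x=b(y)-b(z)$. By Proposition \ref{prop-psi}, the operator $\oin\mapsto\int_0^te^{isb}\psi^\flat(s)\,ds$ has the kernel
\begin{multline*}
G(y,z)\frac{e^{itx}\lambda_t(b(z);y,z)-\lambda_t(b(y);y,z)}{ix}\\
=\lambda_t(b(y);y,y)\,G(y,z)\frac{e^{itx}-1}{ix}+O\big(|y-z|^{-3/4}e^{-|y-z|}\big).
\end{multline*}
Here we used \eqref{eq-lambda}. The error term is bounded on every $L^p$, uniformly in $t$.

After the change of variables $v=b(y)$, the kernel $(e^{itx}-1)/(ix)$ defines the Fourier multiplier $2\pi\mathbf 1_{[0,t]}$. Since
\[
G(y,z)=\frac1{2\pi}\int_\R\frac{e^{i\xi y}e^{-i\xi z}}{1+\xi^2}\,d\xi ,
\]
multiplying a kernel by $G$ does not increase its operator norm. This settles the case $1<p<\infty$.

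On $L^1$ and $L^\infty$, the norm of an integral operator is the supremum of the $L^1$ norms of its kernel in one variable. For $t\ge2$ and fixed $\delta>0$, the integral of $G(y,z)|e^{itx}-1|/|x|$ in either variable is $\approx\log t$. This holds both over $\R$ and over $|y-z|<\delta$. If $b''\not\equiv0$, then \eqref{eq-lambda} shows that $|\vartheta(y)\lambda_t(b(y);y,y)|\gtrsim1$ on a fixed interval for large $t$. The endpoint bounds follow.
\end{proof}

\begin{proposition}\label{prop-upper}
For $1\le p\le\infty$,
\begin{align}
\|\psi(t)\|_{L^p\cap L^\infty}&\lesssim N_p(t)\|\oin\|_{L^p},\label{eq-up1}\\
\|\omega(t)-\cB(t)\oin\|_{L^p\cap L^2}&\lesssim N_p(t)\|\oin\|_{L^p}.\label{eq-up2}
\end{align}
\end{proposition}

\begin{proof}
Let $I_j=[j,j+1]$. By \eqref{eq-n} and Minkowski's inequality, $\|\cK_t(y,\cdot)\|_{L^{p'}(I_l)}\lesssim N_p(t)$, uniformly in $y$ and $l$. Hence
\[
\|\psi(t)\|_{L^\infty(I_j)}\lesssim N_p(t)\sum_{l\in\mathbb Z}e^{-|j-l|}\|\oin\|_{L^p(I_l)} .
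\]
This gives \eqref{eq-up1}. Then \eqref{eq-up2} follows from \eqref{eq-omega}.
\end{proof}

\subsection{Lower bounds}
Let $\Lambda_p(t)$ be the supremum of $\|\psi(t)\|_{L^\infty}$ over data with $\|\oin\|_{L^p}\le1$ that are supported in an interval of length one. By \eqref{eq-psi} and duality,
\begin{equation}\label{eq-dual}
\|G(y,\cdot)\cK_t(y,\cdot)\|_{L^{p'}(J)}\le\Lambda_p(t)\qquad\text{for all }y\in\R\text{ and }|J|\le1 .
\end{equation}
Fix a decomposition $Q=Q_1+Q_2$ with $Q_1\in C_c^\infty(0,\infty)$ and $\|Q_2\|_{L^1}\le\frac12$. Then \eqref{eq-res} becomes
\begin{equation}\label{eq-split}
K=-Q_2-Q_2*K-Q_1*(\delta_0+K).
\end{equation}

\begin{proposition}\label{prop-lower}
Let $1\le p\le\infty$ and $\epsilon>0$. There are $L_\epsilon$ and $C_\epsilon$ such that, for all $t\ge0$,
\[
\|E_t\|_{p',\uloc}\le C_\epsilon\Big(1+\sup_{(t-L_\epsilon)_+\le s\le t}\Lambda_p(s)\Big)+\epsilon N_p(t).
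\]
\end{proposition}

\begin{proof}
\emph{Step 1: recovering $K$.} By Lemma \ref{lem-time}, we can fix $Y$ so large that, with $J=[-Y-1,-Y]$, the function $\nu(s)=\sup_{z\in J}|n(s,Y,z)|$ satisfies $\|\nu\|_{L^1}\le\frac12$. Put $Z(t)=\int_J|\rho(t,b(z))|\,dz$. By \eqref{eq-psi} and \eqref{eq-dual} with $y=Y$,
\[
Z\le C\Lambda_p+\nu*Z .
\]
Iterating gives $Z\le C(\Lambda_p+\tilde\nu*\Lambda_p)$, where $\tilde\nu=\sum_{j\ge1}\nu^{*j}\in L^1$.

Extend $\rho$ by zero to $t<0$. Then $(\pa_t+ic)\rho(\cdot,c)=\delta_0+K$, so for every real $c$,
\[
Q_1*(\delta_0+K)=(Q_1'+icQ_1)*\rho(\cdot,c).
\]
Average this over $c=b(z)$, $z\in J$, and use \eqref{eq-split}. We get
\[
|K|\le|Q_2|+|Q_2|*|K|+C(|Q_1'|+|Q_1|)*Z .
\]
A second iteration produces nonnegative $k_0,k_1\in L^1(0,\infty)$ with $|K|\le k_0+k_1*\Lambda_p$. By \eqref{eq-up1}, $\Lambda_p(s)\lesssim N_p(t)$ for $s\le t$. Therefore, for $0<L\le t$ and $L'>0$,
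\begin{equation}\label{eq-Kloc}
\int_{t-L}^t|K|\,ds\lesssim1+L\sup_{(t-L-L')_+\le s\le t}\Lambda_p(s)+L\|k_1\|_{L^1(L',\infty)}N_p(t).
\end{equation}

\emph{Step 2: recovering $E_t$.} Let $t\ge L$. For $0\le s\le L$ we have $|E_{t-s}-E_t|\le\int_{t-L}^t|K|$. So \eqref{eq-psi} gives
\begin{multline*}
e^{itb(z)}\cK_t(y,z)=\lambda_L(b(z);y,z)E_t(b(z))+O\Big(\int_{t-L}^t|K|\,ds\Big)\\
+\int_L^te^{isb(z)}E_{t-s}(b(z))\,n(s,y,z)\,ds .
\end{multline*}
By \eqref{eq-n}, the last term is $O(L^{-1/4}N_p(t))$ in $L^{p'}_z$ of any unit interval. By \eqref{eq-lambda}, there are $\delta,L_0>0$ such that
\[
|\lambda_L(b(z);y,z)|\ge\tfrac12\inf\beta\qquad\text{for }|y-z|\le\delta,\ L\ge L_0 .
\]
Cover a unit interval by intervals of length $\delta$, choose $y$ in each of them, and apply \eqref{eq-dual}. This yields
\[
\|E_t\|_{p',\uloc}\lesssim\Lambda_p(t)+\int_{t-L}^t|K|\,ds+L^{-1/4}N_p(t),
\]
with a constant independent of $L\ge L_0$. Insert \eqref{eq-Kloc}, choose $L$ large, and then choose $L'$ large. For $t\le L$ the claim is trivial.
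\end{proof}

\begin{lemma}\label{lem-mono}
For $1<p<\infty$ we have $N_p(t)\approx\|E_t\|_{p',\uloc}$. Moreover, $\|E_t\|_{2,\uloc}\approx1+\|K\|_{L^2(0,t)}$.
\end{lemma}

\begin{proof}
On $[0,t]$ we have
\[
Q_1*(\delta_0+K)(s)=\frac1{2\pi}\int_\R e^{-isc}\widehat{Q_1}(c)E_t(c)\,dc=O(\|E_t\|_{1,\uloc}),
\]
because $\widehat{Q_1}$ is a Schwartz function. Use this in \eqref{eq-split} and absorb the term $Q_2*K$. We obtain
\begin{equation}\label{eq-Kul}
\|K\mathbf 1_{[0,t]}\|_{1,\uloc}\lesssim\|E_t\|_{1,\uloc}.
\end{equation}
Let $\eta$ be smooth, with $\eta=1$ on $(-\infty,0]$ and $\eta=0$ on $[1,\infty)$. Let $P_s$ be the Fourier multiplier that sends $e^{i\sigma c}$ to $\eta(\sigma-s)e^{i\sigma c}$. By Riesz's theorem, it is bounded on $L^{p'}$ uniformly in $s$. Its kernel is $O(|c|^{-2})$ for $|c|\ge1$, so it is also uniformly bounded in the norm $\|\cdot\|_{p',\uloc}$. For $s\le t$,
\[
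|E_s-1-P_s(E_t-1)|\lesssim\|K\mathbf 1_{[0,t]}\|_{1,\uloc}.
\]
Together with \eqref{eq-Kul}, this proves the first claim.

Plancherel's theorem gives $\|E_t\|_{2,\uloc}\lesssim1+\|K\|_{L^2(0,t)}$. Conversely, $K=-Q-Q*(K\mathbf 1_{[0,t]})$ on $[0,t]$. Hence
\[
\|K\|_{L^2(0,t)}\lesssim\|\widehat QE_t\|_{L^2}\lesssim\|\widehat Q\|_{H^1}\|E_t\|_{2,\uloc},
\]
and $\widehat Q\in H^1$ by Lemma \ref{lem-D}.
\end{proof}

\section{Proof of the main results}\label{sec-proof}
\subsection{The growth law}
\begin{proof}[Proof of Theorem \ref{thm-law}]
The upper bounds in \eqref{law-p} and \eqref{law-end} follow from Lemma \ref{lem-B}, \eqref{eq-up2} and Lemma \ref{lem-mono}. Using \eqref{eq-up2} with $p=\infty$ and Lemma \ref{lem-B} with $p=2$, we also get
\[
\|\omega(t)\|_{L^2}\lesssim\|\oin\|_{L^2}+N_\infty(t)\|\oin\|_{L^\infty}.
\]
This is the upper bound in \eqref{law-M}.

For the lower bounds, note that $\|\psi\|_{L^\infty}\le\|\omega\|_{L^q}$ for every $q$. Hence
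\[
\Lambda_p(s)\le\|S(s)\|_{p\to p},\qquad\Lambda_\infty(s)\le2\cM(s).
\]
Let $1<p<\infty$. Translating a fixed datum to infinity, where $b''\to0$, shows that $\|S(t)\|_{p\to p}\ge1$. By \eqref{eq-crude}, $\|S(s)\|_{p\to p}\le C_\epsilon\|S(t)\|_{p\to p}$ for $|t-s|\le L_\epsilon$. Proposition \ref{prop-lower} and Lemma \ref{lem-mono} therefore give
\[
\|E_t\|_{p',\uloc}\le C_\epsilon\|S(t)\|_{p\to p}+C\epsilon\|E_t\|_{p',\uloc}.
\]
Taking $\epsilon$ small proves \eqref{law-p}. Then \eqref{law-2} follows from Lemma \ref{lem-mono}.

For any $p$, take $\epsilon=\frac12$ in Proposition \ref{prop-lower} and take the supremum over times up to $t$. This gives $N_p(t)\lesssim1+\sup_{s\le t}\Lambda_p(s)$. Since $\cM(0)\ge\frac12$, we obtain \eqref{law-M}. We also obtain $N_p(t)\lesssim\sup_{s\le t}\|S(s)\|_{p\to p}$. Finally, if $b''\not\equiv0$ and $p\in\{1,\infty\}$, then Lemma \ref{lem-B} and \eqref{eq-up2} give
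\[
\log(2+t)\lesssim\|S(t)\|_{p\to p}+N_p(t).
\]
This completes the proof of \eqref{law-end}.
\end{proof}

Let $e_m(t)=t^{m-1}/\Gamma(m)$. Then $\widehat{e_m}(c)=(-ic)^{-m}$ and
\[
\big(e_m*e^{-i(\cdot)c}\big)(t)=t^me^{-itc}F_m(tc).
\]
We have $|F_m(x)|\lesssim(1+|x|)^{-1}$. Moreover, $|xF_1(x)|=2|\sin(x/2)|$, and $|xF_m(x)|\to1/\Gamma(m)$ at infinity if $m>1$. Consequently,
\begin{equation}\label{eq-Fm}
\|t^mF_m(t\,\cdot)\|_{p',\uloc}\approx R_{m,p}(t)\qquad(t\ge2,\ 1\le p\le\infty).
\end{equation}

\begin{proof}[Proof of Corollary \ref{cor-gap}]
The Paley--Wiener theorem \cite[Chapter 2, Theorem 4.1]{GLS} states that if $Q\in L^1$ and $1+\widehat Q$ has no zero in $\im c\ge0$, then the solution $K$ of \eqref{eq-res} is in $L^1$. With Lemma \ref{lem-D}, this proves the first assertion.

For the rest, subtract a constant from $b$ so that $c_*=0$. The second assertion is the case $m=1$ of the third. By Lemma \ref{lem-D}, $(1+s)^mQ\in L^1$. Regard $e_m$ as a polynomial on $\R$. The conditions $D^{(j)}(0)=0$ say that $e_m(t)+\int_0^\infty Q(s)e_m(t-s)\,ds=0$ for all $t$. Hence
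\[
w(t):=e_m(t)+(Q*e_m)(t)=-\int_t^\infty Q(s)e_m(t-s)\,ds
\]
belongs to $L^1(0,\infty)$. By \eqref{eq-res}, $w*\rho(\cdot,c)=e_m*e^{-i(\cdot)c}$. So \eqref{eq-Fm} gives $R_{m,p}(t)\lesssim\|w\|_{L^1}N_p(t)$, and Theorem \ref{thm-law} applies.
\end{proof}

\subsection{Growth associated with an eigenvalue of order $m$}
\begin{proof}[Proof of Theorem \ref{thm-exact}]
Let $1\le p\le\infty$. Write $R=R_{m,p}(t)$ and
\[
\rho_0(t,c)=\kappa^{-1}t^me^{-itc}F_m(tc).
\]

\emph{Step 1: the scalar problem.} We claim that
\begin{equation}\label{eq-rho}
\|\rho(t,\cdot)-\rho_0(t,\cdot)\|_{p',\uloc}=o(R)\qquad\text{as }t\to\infty .
\end{equation}
Let $H(\zeta)=D(\zeta)^{-1}-1-\kappa^{-1}(-i\zeta)^{-m}$ for $\im\zeta>0$. By \eqref{eq-order}, $H=o(|\zeta|^{-m})$ at the origin. Outside any neighborhood of the origin, $|H|\lesssim|\widehat Q|+|\zeta|^{-m}$, because $D$ has no other zero. So $H$ is in the Hardy space $H^2$ of every half-plane $\im\zeta>\epsilon>0$. It is the transform of $K-\kappa^{-1}e_m$. Parseval's identity gives
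\[
\rho(t,c)-\rho_0(t,c)-e^{-itc}=\frac i{2\pi}\int_{\im\zeta=1/t}\frac{e^{-it\zeta}H(\zeta)}{\zeta-c}\,d\zeta .
\]
On this line $|e^{-it\zeta}|=e$. The Cauchy integral from this line to the real axis has the following norms:
\begin{itemize}
\item $O(1)$ on $L^q$ for $1<q<\infty$;
\item $O(t^{1/2})$ from $L^2$ to $L^\infty$;
\item $O(\log t)$ from $L^1$ to $L^1_{\uloc}$.
\end{itemize}

The part of $H$ with $|\operatorname{Re}\zeta|>1$ is bounded in $L^2\cap L^\infty$. It contributes $O(1)$ if $p>1$, and $O(t^{1/2})$ if $p=1$. Both are $o(R)$.

The part with $|\operatorname{Re}\zeta|\le1$ has $L^q$ norm $o(t^{m-1/q})$ whenever $mq>1$. We take $q=p'$ if $1<p<\infty$, $q=2$ if $p=1$, and $q=1$ if $p=\infty$ and $m>1$. In each case the contribution is $o(R)$.

It remains to treat $p=\infty$, $m=1$. Since $s^{4/3}Q\in L^1$, we have $D(\zeta)=-i\kappa\zeta+O(|\zeta|^{4/3})$. Thus $H=O(|\zeta|^{-2/3})$ near the origin. This part is then bounded in $L^{4/3}$ and contributes $O(1)$. This proves \eqref{eq-rho}. By \eqref{eq-Fm}, it also gives $N_p(t)\lesssim R$ for $t\ge2$.

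\emph{Step 2: the stream function.} We have $\pa_t\rho_0=\kappa^{-1}e_m-ic\rho_0=O(t^{m-1})$, uniformly in $c$. So for $s$ in a bounded set,
\begin{equation}\label{eq-slow}
\sup_{c\in\R}|\rho_0(t-s,c)-\rho_0(t,c)|=o(R).
\end{equation}
Insert \eqref{eq-rho} and \eqref{eq-slow} in \eqref{eq-psi}, and control the large values of $s$ by \eqref{eq-n}. Uniformly in $y$,
\[
\big\|\cK_t(y,\cdot)-\rho_0(t,b(\cdot))\lambda_\infty(0;y,\cdot)\big\|_{p',\uloc}=o(R).
\]
By Lemma \ref{lem-D}, $f_\pm(\cdot,0)=\beta_\pm(0)\phi_*$. In particular $\phi_*$ decays exponentially, and
\[
G(y,z)\lambda_\infty(0;y,z)=\tfrac12f_+(y\vee z,0)f_-(y\wedge z,0)=\tfrac12\beta(0)\phi_*(y)\phi_*(z).
\]
Note that $\ell_t(\oin)=\frac12\beta(0)\int\phi_*(z)\rho_0(t,b(z))\oin(z)\,dz$. Arguing as for \eqref{eq-up1}, we get
\begin{equation}\label{eq-psias}
\|\psi(t)-\ell_t(\oin)\phi_*\|_{L^p\cap L^\infty}\le o(R)\|\oin\|_{L^p}.
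\end{equation}

\emph{Step 3: the vorticity.} Since $D(0)=0$, for $y\ne0$ we have
\[
\int_0^\infty\Xi(s,y)\,ds=-\vartheta(y)\frac{D(b(y))-D(0)}{b(y)}=-\frac{b''(y)}{b(y)} .
\]
Also $-b''\phi_*/b=\omega_*\in L^1\cap L^\infty$. By \eqref{eq-slow}, $\|\ell_{t-s}-\ell_t\|=o(R)$ for fixed $s$. Now \eqref{eq-omega}, \eqref{eq-psias} and dominated convergence in $s$ yield
\begin{equation}\label{eq-omas}
\|\omega(t)-\cB(t)\oin-\ell_t(\oin)\omega_*\|_{L^p\cap L^2}\le o(R)\|\oin\|_{L^p}.
\end{equation}
For $p<\infty$, Lemma \ref{lem-B} gives $\|\cB(t)\|_{p\to p}=o(R)$. The norm of $\ell_t$ on $L^p$ is $|\gamma|t^m\|\phi_*F_m(tb)\|_{L^{p'}}$. Rescaling $y$ by $t$ shows that
\[
t^{1/p'}\|\phi_*F_m(tb)\|_{L^{p'}}\to b'(0)^{-1/p'}\|F_m\|_{L^{p'}} .
\]
This proves (1).

The upper bounds in (2) follow from Theorem \ref{thm-law} and $N_\infty\lesssim R_{m,\infty}$. For $\oin=\chi\mathbf 1_{\{y>0\}}$, two integrations by parts give
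\[
\int_\R e^{-isb}\phi_*\oin\,dy=\frac1{isb'(0)}+O(s^{-2}),\qquad s\ge1 .
\]
Hence
\[
\ell_t(\oin)=\frac{\gamma}{i\,\Gamma(m)b'(0)}\,t^{m-1}\log t+O(t^{m-1}).
\]
The stated limit follows from \eqref{eq-omas} with $p=\infty$, because $\cB(t)\oin$ is bounded in $L^2$. The limit is nonzero, so both $\|\omega(t)\|_{L^2}$ and $\|\omega(t)\|_{L^\infty}$ are $\gtrsim t^{m-1}\log t$ for large $t$. For bounded $t$, use \eqref{eq-crude}.
\end{proof}

\subsection{Instability without monotonicity}
In this subsection we assume only that $b''\in L^\infty$. The transpose of $\cR$ is $\cR^\top g=bg+\cG(b''g)$. The next lemma is a form of the classical Sturm argument for neutral modes; compare \cite{LYZ}.

\begin{lemma}\label{lem-sturm}
Let $J$ be a component of $\{b\ne0\}$. If $g\in L^q(J)$ with $1\le q<\infty$, and $(b^2g')'=b^2g$ on $J$, then $g=0$.
\end{lemma}

\begin{proof}
We may take $g$ real. We have $(b^2gg')'=b^2(g'^2+g^2)$. So if $g\not\equiv0$, then $gg'\neq0$ at some point. After a reflection and a change of sign, $g>0$ and $g'>0$ there. Then $g$ and $b^2g'$ increase to the right of that point. If $J$ extends to $+\infty$, this contradicts $g\in L^q$. If $J$ ends at $y_1<\infty$, then $|b|\lesssim y_1-y$ near $y_1$. Hence $g\gtrsim(y_1-y)^{-1}$, which is again impossible.
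\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-general}]
(1) By the uniform boundedness principle, it suffices to rule out $\sup_{t\ge0}\|S(t)\|_{p\to p}<\infty$. Suppose that this holds. Non-real eigenvalues come in conjugate pairs, so the eigenvalue is real, and we may take it to be $0$.

The mean ergodic theorem \cite[Section V.4]{EN} states that for a bounded $C_0$-semigroup on a reflexive space, the space is the direct sum of the kernel of the generator and the closure of its range. Thus
\begin{equation}\label{eq-ergodic}
L^p=\ker\cR\oplus\overline{\operatorname{ran}\cR}.
\end{equation}
Let $\mathcal Z=\{b=0\}$.

Assume first that $|\mathcal Z|=0$. If $g\in L^{p'}$ annihilates the range, then $\varphi=bg=-\cG(b''g)$ satisfies $\varphi''-\varphi=b''g$. Outside $\mathcal Z$ this is the equation $(b^2g')'=b^2g$. By Lemma \ref{lem-sturm}, $g=0$. So the range is dense, and $\ker\cR=\{0\}$ by \eqref{eq-ergodic}. This is a contradiction.

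Assume now that $|\mathcal Z|>0$. Almost everywhere on $\mathcal Z$ we have $b'=b''=0$, so every element of $\overline{\operatorname{ran}\cR}$ vanishes there. By \eqref{eq-ergodic}, every function in $L^p(\mathcal Z)$ is the restriction of some $\omega_*\in\ker\cR$. For such an $\omega_*$, the function $\phi=\cG\omega_*\in W^{2,p}$ satisfies $(b\phi'-b'\phi)'=b\phi$.

We claim that $\phi(y_0)=\phi'(y_0)=0$ whenever $b(y_0)=b'(y_0)=0$ and $b$ does not vanish identically near $y_0$. Otherwise, $|\phi|\approx|y-y_0|^j$ near $y_0$ with $j\in\{0,1\}$. Then $w=b/\phi$ tends to $0$ at $y_0$, and $\phi^2w'=-\int_{y_0}^y\phi^2w$. So $|w'(y)|\lesssim|y-y_0|\sup|w|$, where the supremum is taken between $y_0$ and $y$. This forces $w\equiv0$ near $y_0$, which proves the claim.

If $\mathcal Z$ has empty interior, the claim gives $\phi=0$ almost everywhere on $\mathcal Z$. Hence $\omega_*=\phi-\phi''=0$ almost everywhere on $\mathcal Z$. Otherwise, $\mathcal Z$ contains a maximal interval $J$ of positive length, and $J\neq\R$ because $b$ is not constant. By the claim, $\phi=\phi'=0$ at the finite endpoints of $J$. Choose the sign so that $e^{\pm y}$ is bounded on $J$. Integration by parts gives $\int_J\omega_*e^{\pm y}dy=0$. In both cases the restriction of $\omega_*$ to $\mathcal Z$ is not arbitrary, which is a contradiction.

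(2) Take $c_*=0$, so that $\mathcal Z$ is finite. Let $\omega_*$ be an eigenfunction and $\phi=\cG\omega_*$. Then $b\omega_*+b''\phi=0$. Outside $\mathcal Z$, the function $g_0=\phi/b$ solves $(b^2g_0')'=b^2g_0$. If $\phi$ vanished on $\mathcal Z$, then $g_0$ would lie in $L^2$, contrary to Lemma \ref{lem-sturm}. So $\phi(y_*)\neq0$ for some $y_*\in\mathcal Z$.

Next we check that $\omega_*$ is in $H^2$ near each $y_j\in\mathcal Z$. If $\phi(y_j)\neq0$, then $\omega_*\in L^2$ forces $b''(y_j)=0$, and so $b''/b\in H^2$ near $y_j$. If $\phi(y_j)=0$, then $g_0$ is continuous at $y_j$ and $b^2g_0'=\int_{y_j}^yb^2g_0$. So $g_0'=O(|y-y_j|)$, and $g_0''=g_0-2b'g_0'/b$ is bounded. In both cases $\omega_*=-b''\phi/b$ is locally in $H^2$. Away from $\mathcal Z$ we have $|\omega_*|\lesssim|b''\phi|$. Thus $\omega_*\in L^1$ and $\phi\in L^1\cap L^\infty$.

Choose $\chi\in C_c^\infty$ equal to $1$ near $\mathcal Z$, with $b'\neq0$ on its support, and such that $\chi\omega_*\in H^2$. Set
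\[
g(t)=\phi\,\frac{1-\chi e^{-itb}}{b}.
\]
Then $\pa_tg+ibg=i\phi$ and $\cG(b''g)=-\phi+\cG(\chi\omega_*e^{-itb})$. Hence
\[
\pa_tg+i\cR^\top g=i\cG(\chi\omega_*e^{-itb}).
\]
For bounded $\oin$ with compact support, we differentiate $\int\omega(s)g(t-s)\,dy$ in $s$ and obtain
\[
\int\oin\,g(t)\,dy=\int\omega(t)g(0)\,dy+i\int_0^t\!\int\psi(s)\chi\omega_*e^{-i(t-s)b}\,dy\,ds .
\]
Here $g(0)\in L^1\cap L^\infty$. Two integrations by parts bound the inner integral by
\[
C(1+t-s)^{-2}\|\psi(s)\|_{W^{2,1}(\operatorname{supp}\chi)}\lesssim(1+t-s)^{-2}\|\omega(s)\|_{L^q},
\]
uniformly in $1\le q\le\infty$. Therefore
\[
\Big|\int\oin\,g(t)\,dy\Big|\lesssim\sup_{0\le s\le t}\ \inf_{1\le q\le\infty}\|\omega(s)\|_{L^q}.
\]
On a short interval $I$ around $y_*$ we have $|g(t)|\approx|1-e^{-itb}|/|b|$, so $\|g(t)\|_{L^{p'}(I)}\approx R_{1,p}(t)$. We conclude by choosing a bounded $\oin$, supported in $I$ and normalized in $L^p$, that realizes at least half of this norm.
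\end{proof}

\appendix
\section{Existence of shear flows with an eigenvalue of prescribed order}
We solve \eqref{eq-D} for $b$. Let $X=L^1(\R)\cap L^2(\R)$.

\begin{proposition}\label{prop-inverse}
There is $\delta>0$ with the following property. Let $A$ be real, with $\|A\|_X<\delta$ and $A',A''\in X$. Then there is a profile $b$ satisfying Assumption \ref{assum} and $b(0)=0$ such that
\[
D(c)=1+\int_\R\frac{A(v)}{v-c}\,dv .
\]
If $A^{(j)}\in X$ for all $j\le n$, then $b''\in H^n$.
\end{proposition}

\begin{proof}
For complex $w\in X$ with $\|w\|_X<\frac14$, put $B(v)=1+\int_{-\infty}^vw$. For $x\ge0$ and $v\in\R$, consider the equations
\begin{equation}\label{eq-M}
M_\pm(x,v)=1\pm\int_x^\infty h\Big(\int_x^{x'}\frac{d\xi}{B(v\pm\xi)}\Big)\frac{w(v\pm x')}{x'}M_\pm(x',v)\,dx' .
\end{equation}
We have $\operatorname{Re}B^{-1}>0$ and $|B^{-1}|\le\frac43$, and $|h(\zeta)|\le|\zeta|$ for $\operatorname{Re}\zeta\ge0$. So the integral operator has norm at most $\frac13$ on bounded functions of $(x,v)$. It depends holomorphically on $w$. Consequently,
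\[
\Phi(w)=\tfrac12\,w\,M_+(0,\cdot)M_-(0,\cdot)
\]
is a holomorphic map into $X$, with $\Phi(0)=0$ and $\Phi'(0)=\frac12\mathrm{Id}$. It commutes with translations and with complex conjugation.

By the inverse function theorem, $\Phi$ has a holomorphic inverse on a ball $\|A\|_X<\delta$. By local uniqueness, the inverse has the same symmetries. So $w=\Phi^{-1}(A)$ is real. As in Angenent's parameter trick \cite{Ang}, the map $\sigma\mapsto\tau_\sigma w=\Phi^{-1}(\tau_\sigma A)$ is $C^n$ with values in $X$. Thus $w\in H^n$.

Let $b$ solve $b'=B(b)$ with $b(0)=0$. Then $\frac34\le b'\le\frac54$ and $b''=(wB)\circ b\in H^n$. Under the substitution $v=b(y)$ we have $b''dy=w\,dv$. Equation \eqref{eq-M} is then \eqref{eq-u} with $c=v$, evaluated at the point $b^{-1}(v\pm x)$. Hence $M_\pm(0,b(y))=\beta_\pm(y)$, and $\frac12b''\beta\,dy=A\,dv$. The claim follows from \eqref{eq-D}.
\end{proof}

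Now let $m\ge1$ be an integer, or let $m>7/2$ be real. For $\im c\ge0$, define
\[
D_0(c)=\frac{z^m(z+m+1)}{(z+1)^{m+1}},\qquad z=-ic .
\]
Its only zero in the closed upper half-plane is $c=0$, which has order $m$. At infinity, $D_0-1$ and all its derivatives are $O(|c|^{-2})$.

Put $A(v)=\pi^{-1}\im D_0(v/\epsilon)$. Then $A^{(j)}\in X$ for $j\le4$, and for all $j$ if $m$ is an integer. Also $\|A\|_X\to0$ as $\epsilon\to0$. Cauchy's formula gives
\[
D_0(c/\epsilon)=1+\int_\R\frac{A(v)}{v-c}\,dv .
\]
For small $\epsilon$, Proposition \ref{prop-inverse} therefore provides a monotone profile with $b''\in H^4$ and $D(c)=D_0(c/\epsilon)$. By Lemma \ref{lem-D} and symmetry under conjugation, $0$ is its only eigenvalue. This flow satisfies all the assumptions of \cite{LRWZ}, and Theorem \ref{thm-exact} applies to it with the prescribed $m$.

\end{document}
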